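\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fk}[1]{\mathfrak{#1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bl}{\mathrm{bl}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\oS}{\mathsf{S}}
\newcommand{\oM}{\mathsf{M}}
\newcommand{\oE}{\mathsf{E}}
\newcommand{\oT}{\mathsf{T}}
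\newcommand{\oH}{\mathsf{H}}
\newcommand{\arc}{{\frown}}

\begin{document}

\title{The combinatorics of $\GL_n$ characters\\ induced from the unitriangular group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andrews and Thiem showed that certain non-nesting supercharacters of $\UT_n(\FF_q)$ induce to multiples of the generalized Gelfand--Graev characters of $\GL_n(\FF_q)$, whose unipotent multiplicities are Kostka--Foulkes polynomials. This paper decomposes the induced supercharacter of every set partition. The unipotent multiplicities are polynomials in $q-1$ with nonnegative coefficients, given by an explicit rule. More generally, every character induced from a unipotent subgroup is a sum of degenerate Gelfand--Graev characters, and we give a formula for their multiplicities. We also replace the sufficient condition of Andrews and Thiem by a necessary and sufficient one. Once nestings are allowed, no criterion independent of $q$ exists: the set of $q$ for which a given set partition yields a multiple of a generalized Gelfand--Graev character can be any finite set of prime powers.
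\end{abstract}

\section{Introduction}

The irreducible characters of the unitriangular group $U=\UT_n(\FF_q)$ are out of reach, but Andr\'e and Yan \cite{Andre,Yan} collected them into supercharacters indexed by labelled set partitions. The irreducible characters of $G=\GL_n(\FF_q)$ have been known since Green \cite{Green}. Induction from $U$ to $G$ links the two theories, and it has been worked out for three families of characters of $U$.
\begin{description}
\item[(L)] Linear characters induce to the degenerate Gelfand--Graev (DGG) characters. Their unipotent multiplicities are the Kostka numbers, by Zelevinsky \cite{Zel}.
\item[(K)] Andrews and Thiem \cite{AT} found non-nesting supercharacters that induce to multiples of Kawanaka's generalized Gelfand--Graev (GGG) characters \cite{Kaw}. They identified the unipotent multiplicities of the latter as Kostka--Foulkes polynomials.
\item[(NN)] Gagnon \cite{Gag} treated a family indexed by Schr\"oder paths, which covers (L) and (K). Here the multiplicities are the Schur coefficients of vertical-strip LLT polynomials. From the $e$-positivity of these polynomials \cite{AS,DAd} it follows that the induced characters are sums of DGG characters \cite[Corollary 6.12]{Gag}.
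\end{description}
None of these families allows nested arcs, although almost all set partitions have them. Chen \cite[Section 4]{Chen} asked for a formula for all induced supercharacters. Andrews and Thiem raised the problem of deciding which characters induce to GGG characters, and gave sufficient conditions. This paper addresses both problems.

Our main tool, developed in Section \ref{SecMaps}, is a Fourier transform that turns an induced supercharacter into a random matrix. Revealing this matrix one column at a time expresses the character as a word in four operators on partially defined linear maps.

Section \ref{SecDGG} contains the positive decompositions. Theorem \ref{AllCharacters} shows that $\Ind_U^G(\psi)$ is a sum of DGG characters for \emph{every} character $\psi$ of $U$, and computes the multiplicities from the values of $\psi$. Our main result (Theorem \ref{Main}) makes this combinatorial for every supercharacter $\psi^\eta$. In particular, the multiplicity of the unipotent character $\chi^\mu$ is
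$$\langle \Ind_U^G(\psi^\eta),\chi^\mu\rangle=\sum_\omega q^{d-t(\omega)}(q-1)^{h(\omega)}K_{\mu,\sh(\omega)}\ \in\ \ZZ_{\geq0}[q-1],$$
where $q^d=\psi^\eta(1)$ and $\omega$ runs over an explicit finite set that does not depend on $q$. The theorem also covers (L), (K) and (NN). The variable $q-1$ cannot be replaced by $q$, since $q-1$ itself occurs as a multiplicity.

Section \ref{SecGGG} turns to GGG characters. Theorem \ref{GGGExpansion} expands every induced supercharacter in the GGG basis, and so decides when it is a multiple of a single GGG character. In the setting of \cite[Corollary 3.7]{AT} the answer is simple: this happens exactly when a certain centralizer is trivial (Theorem \ref{Characterization}). One would like a similar criterion, independent of $q$, for all set partitions. Theorem \ref{Universality} shows that there is none, because the condition on $q$ can be an arbitrary polynomial equation over $\ZZ$.

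Several ingredients come from elsewhere. Up to normalization, the relations among our operators are those of the Dyck path algebra of Carlsson and Mellit \cite{CM}, and D'Adderio \cite{DAd} first used such relations to prove positivity in $q-1$. Partial linear maps and Krylov subspaces over $\FF_q$ have been connected to symmetric functions by Ram \cite{Ram1,Ram2}. The mirabolic subgroup is used as in the Bernstein--Zelevinsky theory of derivatives (see \cite{Zel}). We do not treat other Lie types.

\section{Preliminaries}

This section fixes notation and states the results that we quote.

\subsection{Unipotent characters of $\GL_n(\FF_q)$}

Let $\fk g\supseteq\fk b\supseteq\fk u$ be the algebras of all, upper triangular, and strictly upper triangular $n\times n$ matrices over $\FF_q$, with matrix units $e_{ij}$. Let $e_1,\ldots,e_n$ be the standard basis of $\FF_q^n$, and let $V_j$ be the span of $e_1,\ldots,e_j$. Orthogonal complements in $\fk g$ refer to the form $\tr(xy)$, so $\fk u^\perp=\fk b$. Fix a nontrivial character $\vartheta$ of $\FF_q^+$.

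For a tuple $a$ of positive integers, let $\sort(a)$ be its weakly decreasing rearrangement, and let
$$n(a)=\sum_{i<j}\min(a_i,a_j).$$
For a partition this is the usual $n(\lambda)=\sum_i(i-1)\lambda_i$. A composition $\alpha$ of $n$ determines a block upper triangular subgroup $P_\alpha$ of $G$ with unipotent radical $U_\alpha$. As in \cite{AT,Mac}, the unipotent characters $\chi^\mu$ are labelled so that
\begin{equation}\label{Young}
\Ind_{P_\alpha}^G(1)=\sum_{\mu\vdash n}K_{\mu',\sort(\alpha)}\,\chi^\mu,
\end{equation}
where the $K_{\mu\lambda}$ are the Kostka numbers. The Kostka--Foulkes polynomial $K_{\mu\lambda}(q)$ vanishes unless $\mu\succeq\lambda$ in dominance order, and $K_{\lambda\lambda}(q)=1$.

\subsection{Set partitions and supercharacters}

We identify a set partition $\eta$ of $\{1,\ldots,n\}$ with its set of \emph{arcs} $i\arc j$, where $i<j$ are consecutive elements of a block. It is \emph{non-nesting} if there are no arcs $i\arc l$ and $j\arc k$ with $i<j<k<l$. The block sizes form a partition $\bl(\eta)$, which is the Jordan type of
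$$f_\eta=\sum_{i\arc j\in\eta}e_{ji}.$$
If $\fk h\subseteq\fk u$ is a subalgebra and $f\in\fk g$ is orthogonal to $\fk h^2$, then
$$\gamma_f(1+a)=\vartheta(\tr(fa))$$
is a linear character of the group $1+\fk h$. We write $\gamma_\eta$ for $\gamma_{f_\eta}$, so $\gamma_\eta(u)=\prod_{i\arc j\in\eta}\vartheta(u_{ij})$.

A \emph{threshold} for $\eta$ is an integer-valued function $\tau$ on $\{1,\ldots,n\}$ with $i<\tau(i)\leq n+1$, such that $\tau(i)=j$ whenever $i\arc j\in\eta$. Let $\fk h_\tau$ be the span of the $e_{ij}$ with $j\geq\tau(i)$. This is a subalgebra of $\fk u$ whose square is orthogonal to $f_\eta$. Define
$$\psi^{\eta,\tau}=\Ind_{1+\fk h_\tau}^U(\gamma_\eta),\qquad\text{of degree } q^{d(\tau)},\quad\text{where } d(\tau)=\sum_i(\tau(i)-i-1).$$
It is convenient to set
$$\tau^*(i)=\begin{cases}\tau(i)-\frac12&\text{if $i$ is the maximum of its block,}\\ \tau(i)&\text{otherwise.}\end{cases}$$
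Two cases are of particular interest.
\begin{enumerate}
\item[(E1)] If $\tau(i)=i+1$ for every block maximum $i$, then $\psi^{\eta,\tau}$ is the \emph{supercharacter} $\psi^\eta$ of Andr\'e and Yan \cite{Andre,DI,Yan}. General supercharacters also carry a label in $\FF_q^\times$ on each arc. Conjugation by a diagonal matrix removes the labels, so they do not affect the induced character.
\item[(E2)] If $\tau^*$ is weakly increasing, then $\eta$ is non-nesting. This case includes the non-nesting supercharacters of \cite{Andrews,AT}. Up to summing over labels, it is the family (NN).
\end{enumerate}

\subsection{Gelfand--Graev characters}

Suppose the blocks of $\eta$ are intervals. Then $\gamma_\eta$ is a linear character of $U$, and $\Ind_U^G(\gamma_\eta)$ depends only on $\lambda=\bl(\eta)$. This is the \emph{DGG character} $\Delta_\lambda$. By \cite[\S12]{Zel},
\begin{equation}\label{Kostka}
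\langle\Delta_\lambda,\chi^\mu\rangle=K_{\mu\lambda},
\end{equation}
so the $\Delta_\lambda$ are linearly independent.

A \emph{normal pattern subgroup} is a group $N=1+\fk n$, where $\fk n$ is a two-sided ideal of $\fk u$ spanned by matrix units. Call $(N,\eta)$ \emph{admissible} if $\eta$ is non-nesting and $e_{ij}\in\fk n\setminus\fk n^2$ for every $i\arc j\in\eta$. This restates hypotheses (a) and (b) of \cite[Corollary 3.7]{AT}. The \emph{GGG character} $\Gamma_\lambda$ has degree $q^{n(\lambda)}|G:U|$, and we need only the following further facts about it.

\begin{theorem}[{Andrews--Thiem \cite[Corollary 3.7 and Theorem 5.4]{AT}}]\label{ATTheorem}
Let $\lambda,\mu\vdash n$.
\begin{enumerate}
\item[(a)] If $(N,\eta)$ is admissible, $\bl(\eta)=\lambda$, and $N\subseteq U_\alpha$ for a rearrangement $\alpha$ of $\lambda'$, then $\Ind_N^G(\gamma_\eta)$ is a multiple of $\Gamma_\lambda$.
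\item[(b)] $\langle\Gamma_\lambda,\chi^\mu\rangle=K_{\mu\lambda}(q)$. In particular, the $\Gamma_\lambda$ are linearly independent.
\end{enumerate}
\end{theorem}

\subsection{The Fourier transform}

For $x\in\fk g$, $g\in G$ and a class function $\psi$ of $U$, put
$$\Phi_x(g)=\frac1{|U|}\sum_{h\in G}\vartheta\big(\tr(hxh^{-1}(g-1))\big),\qquad
\hat\psi(x)=\frac1{|\fk g|}\sum_{a\in\fk u}\psi(1+a)\,\vartheta(-\tr(xa)).$$
The class function $\Phi_x$ depends only on the similarity class of $x$, and $\Phi_x(1)=|G:U|$. The function $\hat\psi$ is constant on cosets of $\fk b$. Inserting Fourier inversion on $\fk g$ into the formula for an induced character gives
\begin{equation}\label{Fourier}
\Ind_U^G(\psi)=\sum_{x\in\fk g}\hat\psi(x)\Phi_x,\qquad\quad
\Ind_U^G(\psi^{\eta,\tau})=\frac{q^{d(\tau)}}{|\fk h_\tau^\perp|}\sum_{x\in f_\eta+\fk h_\tau^\perp}\Phi_x.
\end{equation}
A uniformly random $x\in f_\eta+\fk h_\tau^\perp$ has independent columns. The column $xe_i$ is uniform in $e_j+V_{j-1}$ if $i\arc j\in\eta$, and uniform in $V_{\tau(i)-1}$ if $i$ is a block maximum.

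\begin{lemma}\label{Raise}
Suppose $i$ is a block maximum and $j\arc\tau(i)\in\eta$ for some $j<i$. Then increasing $\tau(i)$ by one does not change $q^{-d(\tau)}\Ind_U^G(\psi^{\eta,\tau})$.
\end{lemma}

\begin{proof}
Let $x$ be uniform in $f_\eta+\fk h_\tau^\perp$, and let $u=1+ce_{ji}$ with $c\in\FF_q$ uniform and independent of $x$. Then $ux$ has the same distribution as $x$. The similar matrix $xu$ has $i$th column $xe_i+c\,xe_j$, which is uniform in $V_{\tau(i)}$ given the other columns. Now apply (\ref{Fourier}).
\end{proof}

\section{Induced supercharacters from partial linear maps}\label{SecMaps}

This section builds the random matrix in (\ref{Fourier}) from four elementary operations.

\subsection{Four operators}

A \emph{$k$-state} is a chain $D_0\subset D_1\subset\cdots\subset D_k=V$ of finite-dimensional $\FF_q$-spaces with one-dimensional quotients, together with a linear map $x:D_0\to V$. Let $\cM_k$ be the $\CC$-space with basis the isomorphism classes of $k$-states. A $0$-state is a linear operator, so $x\mapsto\Phi_x$ extends to a linear map $\Phi$ on $\cM_0$. Let $\varnothing\in\cM_0$ be the state with $V=0$.

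The following operators act on the right, so products are read from left to right.
\begin{description}
\item[$\oS:\cM_k\to\cM_{k+1}$.] Append $V\oplus\FF_q$ to the chain.
\item[$\oM:\cM_k\to\cM_k$, for $k\geq1$.] Append $V\oplus\FF_q$ to the chain, extend $x$ to $D_1$ so that $xD_1\not\subseteq V$, and drop $D_0$. All such extensions give isomorphic states.
\item[$\oE:\cM_k\to\cM_{k-1}$, for $k\geq1$.] Average over all extensions of $x$ to a map $D_1\to V$, and drop $D_0$.
\item[$\oT_i:\cM_k\to\cM_k$, for $1\leq i<k$.] Average over the $q$ ways of replacing $D_i$ by a different subspace strictly between $D_{i-1}$ and $D_{i+1}$.
\end{description}

\begin{lemma}\label{Relations}
We have $\oT_i^{-1}=q\oT_i+(1-q)$ and $\oE\oT_i=\oT_{i+1}\oE$. Moreover,
\begin{align}
\oM\oE&=\oT_1\oE\oM&&\text{on $\cM_k$ for $k\geq2$,}\label{ME}\\
\oS\oE&=q^{-1}\oE\oS+(1-q^{-1})\oM&&\text{on $\cM_k$ for $k\geq1$.}\label{SE}
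\end{align}
\end{lemma}

\begin{proof}
Applying $\oT_i$ twice restores $D_i$ with probability $q^{-1}$, so $\oT_i^2=q^{-1}+(1-q^{-1})\oT_i$. The second relation is immediate from the definitions.

The operator $\oM\oE$ averages over the extensions $x':D_2\to V\oplus\FF_q$ with $x'D_1\not\subseteq V$. The subspace $D_1'=x'^{-1}(V)$ is uniformly distributed over the $q$ replacements for $D_1$. Given $D_1'$, the restriction $x':D_1'\to V$ is a uniform extension of $x$. This proves (\ref{ME}).

The operator $\oS\oE$ averages over all extensions $D_1\to V\oplus\FF_q$. A proportion $q^{-1}$ of them have image in $V$, and these give $\oE\oS$. The others give $\oM$.
\end{proof}

Let $a=(a_1,\ldots,a_k)$ be a tuple of positive integers. Consider the $k$-state with basis $\{v_{j,s}\mid 1\leq j\leq k,\ 1\leq s\leq a_j\}$ in which $D_0$ is spanned by the $v_{j,s}$ with $s<a_j$, and
$$xv_{j,s}=v_{j,s+1},\qquad D_j=D_{j-1}+\FF_qv_{j,a_j}.$$
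Let $[a]:\cM_0\to\cM_k$ be the operator of direct sum with this state. Put $\oH_r=[r]\oE$ for $r\geq1$, and $\oH_0=1$.

\begin{lemma}\label{Chains}
We have $[a]\oS=[a_1,\ldots,a_k,1]$ and $[a]\oM=[a_2,\ldots,a_k,a_1+1]$. If $s_ia$ denotes $a$ with the entries $a_i$ and $a_{i+1}$ swapped, then
\begin{equation}\label{TAction}
[a]\oT_i=\begin{cases}[s_ia]&\text{if }a_i\geq a_{i+1},\\ q^{-1}[s_ia]+(1-q^{-1})[a]&\text{if }a_i<a_{i+1}.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Only (\ref{TAction}) needs an argument. Let $b=a_i$ and $c=a_{i+1}$. The replacements for $D_i$ are the spaces $D_{i-1}+\FF_q(v_{i+1,c}+\alpha v_{i,b})$ with $\alpha\in\FF_q$. If $b\geq c$, then changing each basis vector $v_{i+1,s}$ to $v_{i+1,s}+\alpha v_{i,b-c+s}$ identifies the new state with $[s_ia]$. If $b<c$, then $[a]\oT_i=[s_ia]\oT_i^2$, and the quadratic relation applies.
\end{proof}

\subsection{The word of a set partition}

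Given $\eta$ and a threshold $\tau$, define for $1\leq j\leq n$
$$k_j=1+\#\{i<j\mid\tau(i)>j\},\quad r_j=\#\{i<j\mid\tau^*(i)>\tau^*(j)\},\quad \epsilon_j=\#\{i\mid\tau^*(i)=j+\tfrac12\}.$$
Let $\mathsf X_j=\oS$ if $j$ is the minimum of its block, and $\mathsf X_j=\oM$ otherwise. The \emph{word} of $(\eta,\tau)$ is
$$w(\eta,\tau)=w_1w_2\cdots w_n,\qquad\text{where}\quad w_j=\mathsf X_j\,\oT_{k_j-1}\oT_{k_j-2}\cdots\oT_{k_j-r_j}\,\oE^{\epsilon_j}.$$
Counting the pairs $i<j<\tau(i)$ in two ways gives
\begin{equation}\label{DegreeSum}
\sum_j(k_j-1)=d(\tau).
\end{equation}

\begin{proposition}\label{Word}
$\Ind_U^G(\psi^{\eta,\tau})=q^{d(\tau)}\,\Phi\big(\varnothing\, w(\eta,\tau)\big)$.
\end{proposition}

\begin{proof}
Let $x$ be uniform in $f_\eta+\fk h_\tau^\perp$. For $0\leq j\leq n$, define a random state on $V_j$ as follows. The space $D_0$ is spanned by the $e_i$ with $\tau^*(i)\leq j+\frac12$, and the map is the restriction of $x$. The remaining indices $i\leq j$ form a \emph{queue}, ordered by $\tau^*(i)$ with ties broken by $i$. The chain adds the vectors $e_i$ in this order. We claim that the expected value of this state is $\varnothing w_1\cdots w_j$. By (\ref{Fourier}), the case $j=n$ is the proposition.

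Pass from $j-1$ to $j$ in three stages. First adjoin $e_j$ and put $j$ at the back of the queue. If there is an arc $i\arc j$, then $i$ is at the front; remove it and reveal $xe_i\in e_j+V_{j-1}$. This stage is $\mathsf X_j$, and it leaves a queue of length $k_j$.

Next move $j$ forward past $r_j$ indices, one at a time. The domain of the partial map lies in $V_{j-1}$. At most one revealed column lies outside $V_{j-1}$, and that column is uniform in $e_j+V_{j-1}$. Hence the distribution of the partial map is invariant under the change of basis $e_j\mapsto e_j+\alpha e_i$, for any $i<j$. If $j$ moves past an index $i$ in position $s$, then the new subspace is $D_{s-1}+\FF_qe_j$. By the invariance, using $D_{s-1}+\FF_q(e_j+\alpha e_i)$ instead gives the same expected state. Averaging over $\alpha$ shows that the move acts as $\oT_s$.

Finally, the $\epsilon_j$ indices with $\tau^*(i)=j+\frac12$ are at the front of the queue. Their columns are independent and uniform in $V_j$, so revealing them is $\oE^{\epsilon_j}$.
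\end{proof}

\begin{corollary}\label{TwoBases}
If $\sort(a_1,\ldots,a_k)=\lambda$, then
$$\Phi(\varnothing\oH_{a_1}\cdots\oH_{a_k})=\Delta_\lambda\qquad\text{and}\qquad\Phi(\varnothing[a]\oE^k)=q^{-n(\lambda)}\Gamma_\lambda.$$
\end{corollary}

\begin{proof}
Since $\oH_r=\oS\oM^{r-1}\oE$, the first identity is Proposition \ref{Word} for a linear supercharacter.

The element $\varnothing[a]\oE^k$ averages over all extensions of a partial map to the whole space, so it depends only on $\lambda$. Right-justify the rows of the diagram of $\lambda$, and number the cells down each column, starting with the leftmost column. Let $\eta$ have the rows as its blocks, and let $\tau=n+1$ on the last column. Then $\tau^*$ is weakly increasing, so the word consists of letters $\oS$ and $\oM$ followed by $\oE^k$. Thus $\varnothing w(\eta,\tau)=\varnothing[a]\oE^k$. The pair $(1+\fk h_\tau,\eta)$ satisfies the hypotheses of Theorem \ref{ATTheorem}(a), with $\alpha$ the sequence of column lengths. Comparing degrees gives the constant.
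\end{proof}

\section{Decompositions into DGG characters}\label{SecDGG}

This section decomposes $\Ind_U^G(\psi)$, first for an arbitrary character $\psi$ and then combinatorially for supercharacters.

\subsection{Arbitrary characters of $\UT_n(\FF_q)$}

For $x\in\fk g$, let $W_j(x)$ be the smallest $x$-stable subspace containing $V_j$. The \emph{Krylov type} $\kappa(x)\vdash n$ is the partition whose parts are the nonzero numbers $\dim W_j(x)/W_{j-1}(x)$.

\begin{theorem}\label{AllCharacters}
For every character $\psi$ of $U$,
$$\Ind_U^G(\psi)=\sum_{\lambda\vdash n}m_\lambda(\psi)\Delta_\lambda,\qquad\text{where}\quad m_\lambda(\psi)=\sum_{\kappa(x)=\lambda}\hat\psi(x),$$
and the $m_\lambda(\psi)$ are nonnegative integers. In particular, every character of $G$ induced from a unipotent subgroup is a sum of DGG characters.
\end{theorem}

\begin{proof}
The proof of the formula is a version of the pole placement argument in linear control theory. Fix $x\in\fk g$, write $W_j=W_j(x)$, and let
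$$L=\{y\in\fk g\mid yW_j\subseteq V_j\text{ for all }j\}\subseteq\fk b.$$
If $y\in L$, then a subspace between $V_j$ and $W_j$ is stable under $x$ if and only if it is stable under $x+y$. Hence $W_j(x+y)=W_j$. The sets $x+L$ therefore partition $\fk g$, and $\hat\psi$ and $\kappa$ are constant on each of them. By (\ref{Fourier}), it suffices to show that the average of $\Phi_{x+y}$ over $y\in L$ is $\Delta_{\kappa(x)}$.

Let $y\in L$ be uniform, and make each $W_j$ an $\FF_q[t]$-module with $t$ acting as $x+y$. Suppose $r=\dim W_j/W_{j-1}>0$, and condition on the restriction of $y$ to $W_{j-1}$. We show that the expected class of the module $W_j$ in $\cM_0$ is $W_{j-1}\oH_r$. Corollary \ref{TwoBases} then gives the formula.

Put $v_s=x^se_j$. Then $v_0,\ldots,v_{r-1}$ is a basis of $W_j$ modulo $W_{j-1}$, so the vectors $y_s=yv_s$ with $s<r$ are independent and uniform in $V_j$. There is a relation $v_r-\sum_{s<r}c_sv_s=z_0\in W_{j-1}$ that does not depend on $y$. Substituting $v_{s+1}=tv_s-y_s$ repeatedly turns it into
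$$g_0(t)e_j-\sum_{s<r}g_{s+1}(t)y_s=z_0,$$
where each $g_s$ is a fixed monic polynomial of degree $r-s$. Write $y_s=\alpha_se_j+y_s'$ with $y_s'\in V_{j-1}$. By counting dimensions, $W_j$ is obtained from $W_{j-1}$ by adjoining a generator $e_j$ with the single relation $g(t)e_j=z$, where
$$g=g_0-\sum_{s<r}\alpha_sg_{s+1},\qquad z=z_0+\sum_{s<r}g_{s+1}(t)y_s'.$$
Its isomorphism class depends only on $g$ and on $z$ modulo $gW_{j-1}$. The polynomial $g$ is uniform among monic polynomials of degree $r$. Given $g$, the class of $z$ is uniform, because $V_{j-1}$ generates $W_{j-1}$ and $g_1,\ldots,g_r$ span $\FF_q[t]/(g)$. The operator $\oH_r$ adjoins a generator and a relation with the same distribution, as required.

For positivity, let $p$ be the characteristic of $\FF_q$, and let $Q_n\subseteq G$ be the group of matrices with last row $(0,\ldots,0,1)$. Call a linear character of $\UT_n$ \emph{standard} if it is $\gamma_\eta$ for a set partition $\eta$ into intervals. We prove by induction on $n$ that every character of $Q_n$ induced from a $p$-subgroup is a sum of characters induced from standard ones. This suffices, since the $\Delta_\lambda$ are linearly independent.

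The case $n=1$ is trivial. For $n>1$, Sylow's theorem reduces the claim to $\Ind_U^{Q_n}(\psi)$ with $\psi$ irreducible. Write $Q_n=\GL_{n-1}\ltimes A$ and $U=\UT_{n-1}\ltimes A$, where $A\cong\FF_q^{n-1}$. By Clifford theory, $\psi=\Ind_{RA}^U(\rho\otimes\alpha)$, where $\alpha$ is a linear character of $A$, the group $R$ is its stabilizer in $\UT_{n-1}$, and $\rho$ is a character of $R$. If $\alpha\neq1$, conjugate $(R,\rho,\alpha)$ by an element of $\GL_{n-1}$ so that $\alpha(u)=\vartheta(u_{n-1,n})$. This does not change the character induced to $Q_n$, and the stabilizer of the new $\alpha$ in $\GL_{n-1}$ is $Q_{n-1}$.

In either case $Q_{n-1}$ fixes $\alpha$ and contains the $p$-group $R$. By induction, $\Ind_R^{Q_{n-1}}(\rho)=\sum_i\Ind_{\UT_{n-1}}^{Q_{n-1}}(\xi_i)$ with each $\xi_i$ standard. Tensoring with $\alpha$ and inducing from $Q_{n-1}A$ to $Q_n$ gives $\Ind_U^{Q_n}(\psi)=\sum_i\Ind_U^{Q_n}(\xi_i\otimes\alpha)$. Each $\xi_i\otimes\alpha$ is standard.
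\end{proof}

\subsection{A positive rule for supercharacters}

We read $w(\eta,\tau)$ from left to right as instructions for modifying a tuple $a$ of positive integers, which is initially empty. Some instructions toss a coin that shows heads with probability $1-q^{-1}$.
\begin{enumerate}
\item[(S)] The letter $\oS$ appends an entry $1$.
\item[(M)] The letter $\oM$ removes the first entry $a_1$ and appends $a_1+1$.
\item[(T)] The letter $\oT_i$ swaps $a_i$ and $a_{i+1}$ if $a_i\geq a_{i+1}$. Otherwise it tosses the coin, and swaps them on tails.
\item[(E)] For the letter $\oE$, write $a=(c,b_1,\ldots,b_m)$. In rounds $\delta=1,2,\ldots$, visit $j=m,m-1,\ldots,1$. If the current values satisfy $0\leq b_j-\delta<c$, toss the coin, and on heads replace
$$(c,b_j)\quad\text{by}\quad(b_j-\delta,\ c+\delta).$$
No tosses occur once $\delta$ exceeds the sum of the entries. At that point output $c$, and continue with $a=(b_1,\ldots,b_m)$.
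\end{enumerate}
A \emph{history} $\omega$ of $(\eta,\tau)$ is a possible complete sequence of outcomes of the tosses. Let $t(\omega)$ be the number of tosses, $h(\omega)$ the number of heads, and $\sh(\omega)\vdash n$ the partition formed by the nonzero outputs. None of these depends on $q$.

\begin{lemma}\label{Carrier}
Apply (E) to $(c,b)=(c,b_1,\ldots,b_m)$. Let $c'$ be the output and $b'$ the remaining tuple.
\begin{enumerate}
\item[(a)] The operator $[c,b]\oE$ is the expected value of $\oH_{c'}[b']$.
\item[(b)] The number of tosses is at most $n(c,b)-n(b')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Allow $c=0$, with the convention $[0,b]\oE=[b]$. The claim is trivial if $c=0$ or $m=0$. Otherwise put $b^-=(b_1,\ldots,b_{m-1})$ and induct on the sum of the entries. If $b_m>1$, then $[c,b]=[b_m-1,c,b^-]\oM$. By (\ref{ME}) and (\ref{TAction}),
$$[c,b]\oE=\begin{cases}[c,b_m-1,b^-]\oE\oM&\text{if }b_m-1\geq c,\\ q^{-1}[c,b_m-1,b^-]\oE\oM+(1-q^{-1})[b_m-1,c,b^-]\oE\oM&\text{if }b_m-1<c.\end{cases}$$
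If $b_m=1$, then $[c,b]=[c,b^-]\oS$, and (\ref{SE}) gives
$$[c,b]\oE=q^{-1}[c,b^-]\oE\oS+(1-q^{-1})[0,c,b^-]\oE\oM.$$
The terms match the outcomes of the first visit in (E). Indeed, let $c$ and $b_m$ now denote the values after that visit. If $b_m>1$, the remaining visits amount to applying (E) to $(c,b_m-1,b^-)$ and then applying (M). If $b_m=1$, they amount to applying (E) to $(c,b^-)$ and then applying (S).

(b) Let $\delta_j$ be the number of visits made to $j$ so far. Using the current values of $c$ and $b$, put
$$\Pi=n(b)+\sum_{j=1}^m\min\big(c,\max(b_j-\delta_j,0)\big).$$
Then $\Pi$ starts at $n(c,b)$ and ends at $n(b')$. A visit without a toss does not change it. Consider a visit to $j$ in round $\delta$ with a toss, and let $s=b_j-\delta<c$. The $j$th summand falls from $s+1$ to $s$ for either outcome. On tails nothing else changes. On heads, let $\phi(z)=\min(z,c)-\min(z,s)$, which is weakly increasing in $z$. For each $i\neq j$, the term $\min(b_i,b_j)$ of $n(b)$ rises by $\phi(b_i-\delta)$, and the $i$th summand falls by $\phi(\max(b_i-\delta_i,0))$. The fall is at least the rise, because $\delta_i\leq\delta$. So every toss lowers $\Pi$ by at least one.
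\end{proof}

\begin{theorem}\label{Main}
Let $\eta$ be any set partition and $\tau$ any threshold for $\eta$. Every history $\omega$ of $(\eta,\tau)$ has $t(\omega)\leq d(\tau)$, and
$$\Ind_U^G(\psi^{\eta,\tau})=\sum_\omega q^{d(\tau)-t(\omega)}(q-1)^{h(\omega)}\Delta_{\sh(\omega)}.$$
Consequently, for every $\mu\vdash n$,
$$\langle\Ind_U^G(\psi^{\eta,\tau}),\chi^\mu\rangle=\sum_\omega q^{d(\tau)-t(\omega)}(q-1)^{h(\omega)}K_{\mu,\sh(\omega)}$$
is a polynomial in $q-1$ with nonnegative integer coefficients.
\end{theorem}

\begin{proof}
By Lemmas \ref{Chains} and \ref{Carrier}(a), each prefix of $w(\eta,\tau)$ acts on $\cM_0$ as the expected value of $\oH_{c_1}\cdots\oH_{c_s}[a]$, where $c_1,\ldots,c_s$ are the outputs so far and $a$ is the current tuple. A history has probability $q^{-t(\omega)}(q-1)^{h(\omega)}$. The two formulas now follow from Proposition \ref{Word}, Corollary \ref{TwoBases} and (\ref{Kostka}).

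To bound $t(\omega)$, follow the sum of $n(a)$ and the number of tosses so far. This sum starts at $0$ and ends at $t(\omega)$. By Lemma \ref{Carrier}(b), the letter $\oE$ does not increase it. Suppose $\mathsf X_j$ appends the entry $c$, so that there are $k_j-1$ other entries. Then $n(a)$ rises by the number of other entries that are at least $c$. The letters $\oT_i$ in $w_j$ preserve $n(a)$. They compare the other entries, from right to left and at most once each, with a value that starts at $c$ and never increases. Thus only entries less than $c$ can cause a toss. Hence $w_j$ increases the sum by at most $k_j-1$, and (\ref{DegreeSum}) completes the proof.
\end{proof}

\begin{example}
For $n=3$ and $\eta=\{1\arc3\}$, the supercharacter $\psi^\eta$ has degree $q$ and word $\oS\cdot\oS\oT_1\oE\cdot\oM\oE$. The only toss occurs at the first $\oE$. Tails gives the outputs $1,2$, and heads gives $0,3$. So $\Ind_U^G(\psi^\eta)=\Delta_{(2,1)}+(q-1)\Delta_{(3)}$.
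\end{example}

\begin{remark}
The multiplicity of every irreducible character of $G$ in $\Delta_\lambda$ is known \cite[\S12]{Zel}. Theorem \ref{Main} therefore gives the full decomposition of the induced character, including its non-unipotent constituents.
\end{remark}

\section{GGG characters from arbitrary supercharacters}\label{SecGGG}

This section expands induced supercharacters in the GGG basis and studies when the expansion has a single term.

\subsection{The expansion into GGG characters}

We now read $w(\eta,\tau)$ as instructions for modifying a pair of tuples $(p\mid a)=(p_1,\ldots,p_m\mid a_1,\ldots,a_k)$, both initially empty. Each choice carries a weight, and weights are multiplied along a run.
\begin{enumerate}
\item[(G1)] The letter $\oE$ moves the bar one place to the right.
\item[(G2)] The letter $\oT_i$ acts on $a$, with the weights in (\ref{TAction}).
\item[(G3)] The letter $\oS$ sets $c=0$, while $\oM$ removes $a_1$ and sets $c=a_1$. In both cases, visit $j=m,\ldots,1$. If $p_j>c$, then either do nothing, with weight $q$, or \emph{exchange} the values of $p_j$ and $c$, with weight $1-q$. Finally append $c+1$ to $a$, and delete any zero from $p$.
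\end{enumerate}
Every run ends with $a$ empty. Let $C_\lambda^{\eta,\tau}(q)\in\ZZ[q,q^{-1}]$ be the total weight of the runs that end with $\sort(p)=\lambda$.

\begin{theorem}\label{GGGExpansion}
For every set partition $\eta$ and threshold $\tau$,
$$\Ind_U^G(\psi^{\eta,\tau})=\sum_{\lambda\vdash n}q^{d(\tau)-n(\lambda)}C_\lambda^{\eta,\tau}(q)\,\Gamma_\lambda.$$
In particular, this character is a multiple of $\Gamma_\lambda$ if and only if $C_\mu^{\eta,\tau}(q)=0$ for all $\mu\neq\lambda$.
\end{theorem}

\begin{proof}
Interpret $(p\mid a)$ as $\varnothing[p,a]\oE^m\in\cM_k$. By Proposition \ref{Word} and Corollary \ref{TwoBases}, it suffices to check that (G1)--(G3) describe the action of the operators. This is clear for (G1), and (G2) follows from $\oE^m\oT_i=\oT_{i+m}\oE^m$.

Lemma \ref{Relations} gives $\oE^m\oM=\oT_m^{-1}\cdots\oT_1^{-1}\oM\oE^m$. By (\ref{TAction}), the operator $\oT_j^{-1}$ sends adjacent entries $[p_j,c]$ to $[c,p_j]$ if $p_j\leq c$, and to $q[c,p_j]+(1-q)[p_j,c]$ if $p_j>c$. This is (G3) for $\oM$. For $\oS$ the case $m=0$ is Lemma \ref{Chains}. If $m>0$ and $p^-=(p_1,\ldots,p_{m-1})$, then (\ref{SE}) gives
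$$(p\mid a)\oS=(p^-\mid p_m,a)\oE\oS=q\,(p^-\mid p_m,a)\oS\oE+(1-q)(p^-\mid p_m,a)\oM.$$
The two terms are the two choices at $j=m$, so (G3) follows by induction on $m$.
\end{proof}

\begin{example}
Let $n=6$ and $\eta=\{1\arc6,2\arc3,3\arc4,4\arc5\}$, so $\psi^\eta$ has degree $q^4$. After raising $\tau(5)$ by Lemma \ref{Raise}, the word is $\oS\oS\oT_1\oM\oT_1\oM\oT_1\oM\oM\oE^2$. We get
$$\Ind_U^G(\psi^\eta)=q\,\Gamma_{(4,2)}+(q-1)\,\Gamma_{(3,3)}.$$
Thus $\chi^{(3,3)}$ has multiplicity $q-1$, and the multiplicities in Theorem \ref{Main} need not lie in $\ZZ_{\geq0}[q]$.
\end{example}

\begin{remark}
In case (E2), Theorem \ref{GGGExpansion} amounts to a Hall--Littlewood expansion of an LLT polynomial. Other formulas for such expansions appear in \cite{ABW,KLY}.
\end{remark}

\subsection{A characterization in the non-nesting case}

Write $B_r$ for the $r$th smallest element of a block $B$, and put $\|\lambda\|=\sum_i\lambda_i^2$. Note that $\mu\prec\lambda$ implies $\|\mu\|<\|\lambda\|$.

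\begin{lemma}\label{Monotone}
Suppose $\tau^*$ is weakly increasing, and let $\lambda=\bl(\eta)$. Let $\nu$ be the dimension of the centralizer of $f_\eta$ in $\fk h_\tau$. Then $C_\lambda^{\eta,\tau}(q)=q^\nu$. If $\mu\neq\lambda$ and $C_\mu^{\eta,\tau}(q)\neq0$, then $\nu>0$ and $\|\mu\|>\|\lambda\|$.
\end{lemma}

\begin{proof}
The centralizer of $f_\eta$ in $\fk g$ has a basis consisting of the matrices
\begin{equation}\label{Centralizer}
\sum_{s=1}^re_{A_{|A|-r+s},\,B_s},\qquad\text{for blocks $A,B$ and $1\leq r\leq\min(|A|,|B|)$},
\end{equation}
and these have disjoint supports. Suppose $i\arc i'$ and $j\arc j'$ are arcs with $e_{i'j'}\in\fk h_\tau$. If $j<i'$, then $j'=\tau^*(j)\leq\tau^*(i')\leq\tau(i')\leq j'$, so two different arcs end at $j'$. This is impossible, so $j\geq i'$, which means that $e_{ij}\in\fk h_\tau$. Hence (\ref{Centralizer}) lies in $\fk h_\tau$ if and only if its last term does. Thus $\nu$ counts the triples $(A,B,r)$ in (\ref{Centralizer}) with $B_r\geq\tau(\max A)$.

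The word contains no $\oT_i$, so there is a unique run without exchanges. When this run reads $\mathsf X_j$ with $j=B_r$, it has $c=r-1$, and $p$ lists the sizes of the blocks $A$ with $\tau(\max A)\leq B_r$. The run therefore has weight $q^\nu$, and it ends with $\sort(p)=\lambda$. If $\nu=0$, there is no other run.

In any run, the positions of $a$ correspond to blocks through the queue in Proposition \ref{Word}. For a block $B$ that has not yet crossed the bar, let $a_B$ be its entry. Here $a_B=0$ before $B$ is started, and $a_B=c$ while (G3) is applied for an element of $B$. Let $\rho_B$ be the number of $j\in B$ for which $\mathsf X_j$ has not been completed. The quantity $\sum_jp_j^2+\sum_B(a_B+\rho_B)^2$ starts at $\|\lambda\|$ and ends at $\|\sort(p)\|$. It changes only at an exchange, where it rises by $2\rho_B(p_j-c)>0$.
\end{proof}

\begin{theorem}\label{Characterization}
Let $(N,\eta)$ be admissible and $\lambda=\bl(\eta)$. Let $C_N(f_\eta)$ be the group of elements of $N$ that commute with $f_\eta$. Then
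$$\langle\Ind_N^G(\gamma_\eta),\chi^\lambda\rangle=q^{-n(\lambda)}\,|U:N|\,|C_N(f_\eta)|.$$
Moreover, $\Ind_N^G(\gamma_\eta)$ is a multiple of a GGG character if and only if $C_N(f_\eta)=1$. In that case it equals $q^{-n(\lambda)}|U:N|\,\Gamma_\lambda$.
\end{theorem}

\begin{proof}
Write $f=f_\eta$, $N=1+\fk n$ and $C_N(f)=1+\fk c$. Let $Z$ be the set of pairs $(j,k)$ that are not arcs and satisfy $i\leq j<k\leq l$ for some arc $i\arc l$. Since $\eta$ is non-nesting, $Z$ is closed under passing to subintervals. Split $\fk n=\fk n'\oplus\fk z$, where $\fk z$ is spanned by the matrix units of $\fk n$ indexed by $Z$, and $\fk n'$ by the others. Then $\fk n'$ is an ideal of $\fk u$. It contains the matrix unit of every arc, while $\fk u\fk n'+\fk n'\fk u$ contains none. It follows that $\fk n'=\fk h_\tau$ for a threshold with $\tau^*$ weakly increasing, that $[\fk n',f]\subseteq\fk u^\perp=\fk b$, and that $U$ fixes the character $\gamma_\eta$ of $N'=1+\fk n'$.

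The ideal $\fk n^2$ contains no matrix unit of an arc, and hence none indexed by $Z$. So
$$\Omega=\{\gamma_y\mid y\in f+\fk z^{T}\}$$
is a set of $|\fk z|=|N:N'|$ linear characters of $N$, where $T$ denotes the transpose. They all extend $\gamma_\eta|_{N'}$, so their sum is $\Ind_{N'}^N(\gamma_\eta)$, and $U$ permutes them. Let $\cO\subseteq\Omega$ be the orbit of $\gamma_\eta$.

\emph{Step 1: the size of $\cO$.} An element $u=1+a$ of $U$ fixes $\gamma_\eta$ if and only if $\tr(fub)=\tr(fbu)$ for all $b\in\fk n$, that is, if and only if $a\in[\fk n,f]^\perp$. So for a subalgebra $\fk a\subseteq\fk u$, the orbit of $\gamma_\eta$ under $1+\fk a$ has size
\begin{equation}\label{OrbitSize}
|\fk z|\,\big/\,\#\{b\in\fk z\mid[b,f]\in\fk a^\perp\}.
\end{equation}
For $e_{jk}\in\fk z$ we have
\begin{equation}\label{Bracket}
[e_{jk},f]=e_{jk^-}-e_{j^+k},\qquad\text{where } k^-\arc k,\ j\arc j^+\in\eta,
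\end{equation}
and a term is omitted if its arc does not exist. No arc lies in $Z$, so $k^-<j$ and $j^+>k$. Thus $[\fk z,f]$ is strictly lower triangular. Hence $\fk c=(\fk c\cap\fk n')\oplus(\fk c\cap\fk z)$ and $|\cO|=|\fk z|/|\fk c\cap\fk z|$.

\emph{Step 2: if $\gamma\in\Omega$ and $\chi^\lambda$ occurs in $\Ind_N^G(\gamma)$, then $\gamma\in\cO$.} By (\ref{Young}), $\chi^\lambda$ occurs in $\Ind_{P_\alpha}^G(1)$, where $\alpha$ is the reverse of $\lambda'$. By Mackey's formula, $\gamma$ is trivial on $N\cap P$ for some conjugate $P$ of $P_\alpha$. By the Bruhat decomposition, we may replace $\gamma$ by a $U$-conjugate and assume that
$$P=\{g\in G\mid g_{jk}=0\text{ whenever }\sigma(j)<\sigma(k)\},$$
where $\sigma$ is a function taking each value $r$ exactly $\lambda_r'$ times. For each arc $i\arc j$, the character $\gamma$ is nontrivial on $1+\FF_qe_{ij}$, so $\sigma(i)<\sigma(j)$. Thus $\sigma(B_r)\geq r$ for all $B$ and $r$, and comparing sums gives $\sigma(B_r)=r$.

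Let $\fk z^+$ be spanned by the $e_{jk}\in\fk z$ with $\sigma(j)<\sigma(k)$. The members of $\Omega$ that are trivial on $N\cap P$ form a set $\Omega^+$ of size $|\fk z^+|$. This set contains $\gamma$ and $\gamma_\eta$, and it is stable under the group $U\cap P=1+\fk a$. By (\ref{Bracket}), $[\fk z^+,f]\subseteq\fk a^T$. So if $b\in\fk z^+$ and $[b,f]\in\fk a^\perp$, then $[b,f]=0$. The matrices (\ref{Centralizer}) only involve $e_{jk}$ with $\sigma(j)\geq\sigma(k)$, so this forces $b=0$. By (\ref{OrbitSize}), the orbit of $\gamma_\eta$ under $U\cap P$ has at least $|\fk z^+|$ elements. It is therefore all of $\Omega^+$, and $\gamma\in\cO$.

\emph{Step 3: conclusion.} By Step 2, Lemma \ref{Monotone} and Theorems \ref{GGGExpansion} and \ref{ATTheorem}(b),
$$|\cO|\,\langle\Ind_N^G(\gamma_\eta),\chi^\lambda\rangle=\langle\Ind_{N'}^G(\gamma_\eta),\chi^\lambda\rangle=q^{-n(\lambda)}\,|U:N'|\,|\fk c\cap\fk n'|.$$
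Together with Step 1, this gives the multiplicity formula.

If $\fk c=0$, then $\cO=\Omega$. So $\Ind_N^G(\gamma_\eta)$ is proportional to $\Ind_{N'}^G(\gamma_\eta)$, which is a multiple of $\Gamma_\lambda$ by Lemma \ref{Monotone}. Conversely, suppose $\Ind_N^G(\gamma_\eta)=c\,\Gamma_\mu$. Since $\chi^\lambda$ occurs, $\mu\preceq\lambda$. Since $\chi^\mu$ occurs in this character, it occurs in $\Ind_{N'}^G(\gamma_\eta)$, and Lemma \ref{Monotone} gives $\|\mu\|\geq\|\lambda\|$. Thus $\mu=\lambda$. Comparing degrees gives $c=q^{-n(\lambda)}|U:N|$, and comparing multiplicities of $\chi^\lambda$ gives $\fk c=0$.
\end{proof}

\begin{example}
Let $n=6$ and $\eta=\{1\arc4,3\arc6\}$, and let $\fk n$ be spanned by $e_{14},e_{15},e_{16},e_{26},e_{36}$. The centralizer is trivial, so $\Ind_N^G(\gamma_\eta)=q^3\Gamma_{(2,2,1,1)}$. Theorem \ref{ATTheorem}(a) does not apply, because $N$ lies in neither $U_{(4,2)}$ nor $U_{(2,4)}$.
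\end{example}

\begin{remark}
By (\ref{Centralizer}), the condition $C_N(f_\eta)=1$ is independent of $q$ and can be checked on pairs of blocks. This is parallel to Tom's theorem \cite{Tom} that a horizontal-strip LLT polynomial is determined by its row lengths and their pairwise overlaps.
\end{remark}

\subsection{Dependence on $q$}

Nested arcs behave differently, as a small case already shows.

\begin{example}
Let $\eta$ have blocks $\{1,3,6\}$, $\{2,5,7,9\}$ and $\{4,8\}$, so $\psi^\eta$ has degree $q^{10}$. Raising $\tau(6)$ to $9$ and $\tau(8)$ to $10$ gives the word $\oS\oS\oM\oS\oM\oT_2\oM^3\oE\oM\oE^2$. Hence
$$\Ind_U^G(\psi^\eta)=q(q-1)\,\Gamma_{(3,3,3)}-q^3(q-2)\,\Gamma_{(4,3,2)}.$$
This is a multiple of a GGG character only for $q=2$, and then the indexing partition is not $\bl(\eta)$.
\end{example}

In general, Theorem \ref{GGGExpansion} describes the relevant values of $q$ as the common zeros of the products $C_\lambda^{\eta,\tau}C_\mu^{\eta,\tau}$ with $\lambda\neq\mu$. So either there are finitely many, or every prime power occurs. There is no other restriction.

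\begin{theorem}\label{Universality}
For every polynomial $g$ with integer coefficients, there is a set partition $\eta$ such that, for all prime powers $q$,
$$\Ind_U^G(\psi^\eta)\text{ is a multiple of a GGG character}\qquad\text{if and only if}\qquad g(q)=0.$$
\end{theorem}

\begin{proof}
Fix $\ell\geq3$ and a nonempty sequence $i_1,\ldots,i_m$ in $\{1,\ldots,\ell-1\}$. Divide $\{1,\ldots,n\}$ into consecutive intervals $L_0,\ldots,L_{m+2}$, where $L_0$ and $L_{m+2}$ have size $\ell-1$ and the others have size $\ell$. The arcs of $\eta$ join
\begin{itemize}
\item the elements of $L_0$, in order, to the first $\ell-1$ elements of $L_1$;
\item $L_s$ to $L_{s+1}$ according to the transposition $(i_s,i_s+1)$, for $1\leq s\leq m$;
\item the elements of $L_{m+1}$ other than the $(\ell-1)$st, in order, to those of $L_{m+2}$.
\end{itemize}
By Lemma \ref{Raise}, we may raise the threshold to $n$ at the $(\ell-1)$st element of $L_{m+1}$, and to $n+1$ on $L_{m+2}$.

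Now apply (G1)--(G3), and put $y=q^{-1}$. Reading $L_0$ and $L_1$ produces $[2,\ldots,2,1]\oT_{i_1}$. For $2\leq s\leq m$, reading $L_s$ adds one to every entry and applies $\oT_{i_s}$. Reading $L_{m+1}$ adds one to every entry. At this point one entry is $r-1$ and the others are $r=m+2$. Let $\pi_j\geq0$ be the total weight of the runs with the smaller entry in position $j$. By (\ref{TAction}), the vector $\pi$ is obtained from $(0,\ldots,0,1)$ by the \emph{moves}
\begin{equation}\label{Move}
(\pi_i,\pi_{i+1})\longmapsto\big(\pi_{i+1}+(1-y)\pi_i,\ y\pi_i\big),\qquad i=i_1,\ldots,i_m.
\end{equation}
(These are the matrices of the Burau representation.) The rest of the word is $\oM^{\ell-2}\oE\oM\oE^{\ell-1}$. It leads only to the partitions $\lambda=((r+1)^{\ell-2},r,r)$ and $\mu=((r+1)^{\ell-1},r-1)$, with
$$C_\lambda^{\eta,\tau}(q)=\pi_1+\cdots+\pi_{\ell-2}+q\pi_\ell,\qquad C_\mu^{\eta,\tau}(q)=\pi_{\ell-1}-(q-1)\pi_\ell.$$
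So if $\pi_\ell>0$, the induced character is a multiple of a GGG character if and only if the ratio $\rho=\pi_{\ell-1}/\pi_\ell$ equals $q-1$.

It remains to choose the moves. A move sends $(0,v)$ to $(v,0)$. If the last two entries are $(u,v)$, we can therefore bring in a zero from the left, so that the last three entries become $(u,0,v)$. Taking $\ell$ large supplies as many zeros as we need. From $(u,0,v)$ we can continue in three ways.
\begin{itemize}
\item One move on the first pair gives $(*,yu,v)$, so $\rho\mapsto y\rho$.
\item Three moves on the second pair and then one on the first give $(*,yu,y(1-y)v)$, so $\rho\mapsto\rho/(1-y)$.
\item Two moves on the second pair and then two on the first give $(*,y(1-y)(u+v),yv)$, so $\rho\mapsto(1-y)(\rho+1)$.
\end{itemize}
The last entry stays positive throughout. Starting from $\rho=0$, we can thus apply any sequence of the maps $\rho\mapsto y\rho$, $\rho\mapsto\rho/(1-y)$ and $\rho\mapsto\rho+1$.

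Choose $M$ so large that $y^Mg(1/y)=\sum_{k=0}^Mg_ky^k$ is a polynomial in $y$ with $|g_k|\leq k$ for all $k$. Then
$$\rho_0=\frac y{(1-y)^2}+y^Mg(q)=\sum_{k=0}^M(k+g_k)y^k+\frac{y^{M+1}}{1-y}\Big(M+\frac1{1-y}\Big)$$
is positive, and Horner's scheme reaches it using these three maps. The sequence of moves does not depend on $q$. Make one further move (\ref{Move}) on the last two entries, and then apply $\rho\mapsto y\rho$. The last entry is still positive, and the final ratio is $1-y+1/\rho_0$. This equals $q-1$ if and only if $\rho_0=y/(1-y)^2$, that is, if and only if $g(q)=0$.
\end{proof}

\end{document}
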